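# Knots of prescribed Heegaard distance in a prescribed 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campisi and Rathbun proved that after one stabilization, every Heegaard splitting of a closed 3-manifold has cores of arbitrarily high distance. We determine exactly which distances occur, for every splitting and without stabilizing. Let $M=V\cup_S W$ have genus $g\ge2$ and distance $d_0$, with $M\not\cong\#^g(S^1\times S^2)$. Then $V$ has a core of distance exactly $n$ if and only if $n\ge d_0$ and $(g,n)\ne(2,1)$. The same method gives knots in bridge position of every distance $n\ge2$ with respect to any given Heegaard surface.

## 1. Introduction

All manifolds are orientable. Let $M=V\cup_SW$ be a genus $g\ge 2$ Heegaard splitting of a closed connected 3-manifold. For a compression body $C$ with $\partial_+C=S$, let $\mathcal D(C)$ be its set of *meridians*, the essential curves of $S$ that bound disks in $C$. Hempel's *distance* [He] of the splitting is $d(\mathcal D(V),\mathcal D(W))$, measured in the curve graph of $S$.

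A link $L\subset V$ with $c$ components is a *core link* if $V$ is a boundary connected sum of $g$ solid tori and $L$ consists of the core circles of $c$ of them. For $c=1$ we call $L$ a *core*. Removing an open tubular neighborhood of $L$ from $V$ leaves a compression body $V_L$. Thus $V_L\cup_SW$ is a Heegaard splitting of the exterior $E(L)$. Write
$$d(L)=d(\mathcal D(V_L),\mathcal D(W)).$$

### Previous results

Some earlier theorems prescribe the ambient manifold but only bound the distance from below.

- Minsky, Moriah and Schleimer [MMS] found cores of arbitrarily high distance in $S^3$, in every genus $g\ge2$.
- Campisi and Rathbun [CR] did the same for any splitting of any closed $M$, after one stabilization.
- Ichihara and Saito [IS] proved the analogue for bridge splittings of knots.

Others prescribe the distance but not the ambient manifold.

- Ido, Jang and Kobayashi [IJK1] and Qiu, Zou and Guo [QZG] constructed Heegaard splittings of distance exactly $n$.
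- Ido, Jang and Kobayashi [IJK2, IJK3] constructed $(g,b)$-bridge splittings of distance exactly $n$, for some link in some manifold.

The closest result to ours is due to Jin [J]. For $g\ge3$ and $n\ge2$, some *link* in $S^3$ has an exterior with a genus $g$ splitting of distance exactly $n$.

### New results

We prescribe the manifold, the Heegaard surface, the number of components and the distance simultaneously.

**Theorem A.** *Let $M=V\cup_SW$ be a Heegaard splitting of genus $g\ge2$ and distance $d_0$, and let $1\le c\le g-1$. If $M\cong\#^g(S^1\times S^2)$, then every core link has distance $0$. Otherwise the following hold.*

1. *There is a $c$-component core link $L\subset V$ with $d(L)=n$ if and only if $n\ge d_0$ and $(g,n)\neq(2,1)$.*
2. *For each $n\ge\max\{2,d_0+1\}$, these links give infinitely many pairwise non-homeomorphic splittings $V_L\cup_S W$.*
3. *For each $n\ge\max\{3,d_0+1\}$, these links are hyperbolic, and their exteriors have infinitely many homeomorphism types.*

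A stabilized splitting of genus $g\ge2$ has $d_0=0$, and its manifold is not $\#^g(S^1\times S^2)$. So the case $c=1$ contains the main theorem of [CR] and improves it in two ways. The inequality $d(K)>n$ becomes an equality. Also, the stabilization is needed only for the minimal genus splitting of $\#^g(S^1\times S^2)$, the obstruction already noted in [MMS]. In particular:

**Corollary.** *Let $M$ be closed, $g\ge\max\{2,\operatorname{genus}(M)+1\}$ and $n\ge2$. Then $M$ contains a knot whose exterior has a genus $g$ Heegaard splitting of distance exactly $n$. For $n\ge3$ it contains infinitely many such hyperbolic knots.*

To our knowledge this is new even for $M=S^3$. Our second theorem sharpens [IS] in the same way.

**Theorem B.** *Let $M=V\cup_SW$ be any Heegaard splitting of a closed 3-manifold, of genus $g\ge0$. Let $b\ge1$ with $(g,b)\ne(0,1),(0,2)$. For every $n\ge2$ and $1\le c\le b$, there is a $c$-component link in $b$-bridge position with respect to $S$ whose bridge splitting has distance exactly $n$.*

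### Method

The main tool is an addition formula, Proposition 4.2. For suitable sets of curves $A,B$ and a suitable curve $\delta$, there is a point-pushing map $\varphi$ of the complement of $\delta$ with
$$d(\varphi A,B)=d(A,\delta)+d(\delta,B).$$
In our applications $\varphi$ extends over $V$, so it changes the link but not the manifold. Section 3 shows that a disk set is suitable whenever it does not contain the nonseparating curve $\delta$, even if it contains curves disjoint from $\delta$.

The idea of forcing geodesics through a curve by making a subsurface projection large comes from [MM2], and is used in [IJK1, QZG, J]. Our use of waves and Whitehead graphs follows Whitehead, Stallings [St], [MMS] and [CR].

## 2. Conventions and quoted results

Let $S$ be a closed surface of genus $g$ and $P\subset S$ a set of $2b$ points. Assume $g+b\ge2$ and $(g,b)\ne(0,2)$. Let $\Sigma$ be $S$ with a small open disk removed around each point of $P$. For Theorem A only the case $b=0$, $\Sigma=S$ is needed.

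A *curve* is an essential non-peripheral simple closed curve, usually taken up to isotopy. Two curves or multicurves *cross* if their geometric intersection number is positive. The curve graph $\mathcal C(\Sigma)$ joins distinct curves that do not cross. Its metric is $d$, and $d(A,B)$ is the minimum distance between two sets of curves.

### Annular projections

If $x$ and $y$ cross a curve $\gamma$, let $d_\gamma(x,y)$ be the diameter of the union of their projections to the annular complex of $\gamma$ [MM2, §2.4]. We use the following standard facts.

- **(P1)** $d_\gamma$ is symmetric, satisfies the triangle inequality, and is natural under homeomorphisms. If $x$ and $y$ do not cross, then $d_\gamma(x,y)\le1$.
- **(P2)** Let $\tau$ be a product of nonzero powers of Dehn twists about disjoint circles, exactly one of which is isotopic to $\gamma$. Then $d_\gamma(\tau^kx,y)\to\infty$ as $|k|\to\infty$.
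- **(P3)** (Behrstock [Be, Theorem 4.3].) There is a constant $B_0$ such that $\min\{d_u(x,v),d_v(x,u)\}\le B_0$ whenever $u,v,x$ cross pairwise.
- **(P4)** For fixed $x,y$, the numbers $d_\gamma(x,y)$ are bounded independently of $\gamma$ [MM2, §6].
- **(P5)** Fix a hyperbolic metric, crossing curves $\gamma,y$, and $\varepsilon>0$. If $d_\gamma(x,y)$ is large enough, then the geodesics $x$ and $\gamma$ meet somewhere at an angle less than $\varepsilon$.

To see (P5), work in the annular cover of $\gamma$. A geodesic meeting the core at an angle at least $\varepsilon$ winds a bounded amount around the annulus. Hence it meets each lift of $y$ that crosses the core a bounded number of times.

### Heegaard splittings

Let $g(N)$ denote the Heegaard genus of a compact 3-manifold $N$. The following results are used only for distance $1$ and for Theorem A(3).

- **(H1)** If $N$ has a splitting of distance at least $2$, then $N$ is irreducible with incompressible boundary (Haken; Casson–Gordon [CG]). If the distance is at least $3$, then $N$ also has no essential annulus or torus, so it is *simple*. This follows from the bound $d\le2-\chi(F)$ for essential surfaces $F$ [Ha, Sc].
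- **(H2)** A genus $h$ splitting of distance greater than $2h$ has minimal genus [ST].
- **(H3)** Suppose an essential closed surface $F$ cuts $N$ into $N_1$ and $N_2$, and each $N_i$ has a splitting of distance at least $2g(N_i)+1$. Then $g(N)=g(N_1)+g(N_2)-g(F)$ [YL].
- **(H4)** A reducible splitting of an irreducible manifold is stabilized (a consequence of [Wa]).
- **(H5)** A compact simple 3-manifold with nonempty boundary has only finitely many Heegaard surfaces of each genus, up to isotopy [La].

### Pivots and blockers

A curve $\delta$ of $\Sigma$ is a *pivot* if either

- $g\ge1$ and $\delta$ is nonseparating, or
- $g=0$ and $\delta$ bounds a disk in $S$ containing exactly two points of $P$.

Let $Y_\delta$ be $\Sigma$ cut along $\delta$, with the pair of pants discarded when $g=0$. Then $Y_\delta$ is connected and $\chi(Y_\delta)\le-2$. The curves of $Y_\delta$ are exactly the neighbors of $\delta$ in $\mathcal C(\Sigma)$. Every curve other than $\delta$ has nonempty subsurface projection to $Y_\delta$.

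A curve $u$ is a *blocker* for a nonempty set $A$ of curves if every curve of $A$ crosses $u$ and
$$\sup_{x,x'\in A}d_u(x,x')<\infty .$$
A blocker for $A$ is a blocker for every nonempty subset of $A$. A single curve $x\ne\delta$ has a blocker in $Y_\delta$, namely any curve of $Y_\delta$ that crosses $x$.

## 3. Disk sets have blockers

Let $U$ be a handlebody bounded by $S$. Let $\alpha\subset U$ be a *trivial tangle* with endpoints $P$, obtained by pushing the interiors of $b$ disjoint arcs of $S$ into $U$. Let $\mathcal D(U,\alpha)$ be the set of curves of $\Sigma$ that bound disks in $U-\alpha$. When $b=0$ this is $\mathcal D(U)$.

The exterior $H$ of $\alpha$ in $U$ is a handlebody of genus $h=g+b\ge2$. Its boundary is $\Sigma$ together with $b$ annuli. The cores $m_1,\dots,m_b$ of these annuli are linearly independent in $H_1(H)$. Put $m=m_1\cup\dots\cup m_b$.

The map $\pi_1(\Sigma)\to\pi_1(H)$ is onto. By Dehn's lemma, a curve of $\Sigma$ lies in $\mathcal D(U,\alpha)$ exactly when it is null-homotopic in $H$.

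**Proposition 3.1.** *Let $\delta\notin\mathcal D(U,\alpha)$ be a pivot. If $g=0$, assume that the two points enclosed by $\delta$ lie on different strings of $\alpha$. Then $\mathcal D(U,\alpha)$ has a blocker in $Y_\delta$.*

### Whitehead graphs

Fix a hyperbolic metric on $\partial H$ and use geodesic representatives. Let $\Delta$ be a *cut system*, a set of $h$ disjoint meridians whose disks cut $H$ into a ball. Cutting $\partial H$ along $\Delta$ gives a planar surface $Q$ with $2h$ boundary circles.

For a multicurve $\Lambda$, the graph $G(\Lambda)$ has these circles as vertices and the arcs of $\Lambda$ in $Q$ as edges. Call it *2-connected* if deleting any one vertex leaves a connected graph. The next lemma is classical (see [St]), and we include its proof.

**Lemma 3.2.**

*(a) If $G(\Lambda)$ is 2-connected, then $\Lambda$ crosses every meridian of $H$.*

*(b) If $\Lambda$ crosses every meridian of $H$ and $\Delta$ minimizes $|\Lambda\cap\Delta|$, then $G(\Lambda)$ is 2-connected.*

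*Proof.* (a) Suppose a meridian $\mu$ does not cross $\Lambda$. If $\mu\in\Delta$, then $G(\Lambda)$ has an isolated vertex. If $\mu$ is disjoint from $\Delta$, it divides the vertices into two nonempty sets with no edge between them. Since $2h\ge4$, both cases contradict 2-connectedness.

So $\mu$ crosses $\Delta$. An outermost disk argument gives a *wave*: an arc of $\mu$ in $Q$ with both ends on one circle $z$. This arc is essential in $Q$, so it divides the other vertices into two nonempty sets. An edge joining these sets would cross $\mu$. Hence $G(\Lambda)-z$ is disconnected, a contradiction.

(b) Suppose $G(\Lambda)-z$ is disconnected. Let $\bar z$ be the other copy of the curve of $\Delta$ corresponding to $z$. Choose a component $C$ of $G(\Lambda)-z$ not containing $\bar z$.

Let $\Omega\subset Q$ be the union of the circles of $C$ and all arcs of $\Lambda$ ending on them, together with $z$ if one of those arcs ends on $z$. Then $\Omega$ is connected. Let $\mu$ be the frontier component of a regular neighborhood of $\Omega$ that separates $\Omega$ from $\bar z$. It is a meridian.

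If $z\not\subset\Omega$, then $\mu$ misses $\Lambda$, contrary to hypothesis. If $z\subset\Omega$, then $\mu$ separates $z$ from $\bar z$. Replacing the corresponding curve of $\Delta$ by $\mu$ therefore gives a cut system. The curve $\mu$ meets $\Lambda$ at most once for each endpoint on $z$ of an arc not in $\Omega$. At least one arc of $\Omega$ ends on $z$, so $|\mu\cap\Lambda|<|z\cap\Lambda|$. This contradicts minimality. ∎

For the rest of this section write $\mathcal D=\mathcal D(U,\alpha)$.

**Lemma 3.3.** *Let $\Gamma$ be a multicurve of $\Sigma$ crossing every curve of $\mathcal D$. For each component $\gamma$ of $\Gamma$, fix a curve $y_\gamma$ crossing $\gamma$. Then there is $R$ with the following property. If a curve $x$ of $\Sigma$ crosses every component $\gamma$ and satisfies $d_\gamma(x,y_\gamma)>R$ for each, then $x$ crosses every curve of $\mathcal D$.*

*Consequently, any single curve that crosses every curve of $\mathcal D$ is a blocker for $\mathcal D$.*

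*Proof.* No $m_i$ is a meridian of $H$, so a meridian that does not cross $m$ belongs to $\mathcal D$. Thus $\Gamma\cup m$ crosses every meridian of $H$. By Lemma 3.2(b), we can choose $\Delta$ so that $G(\Gamma\cup m)$ is 2-connected. Identify $\Sigma$ with $\partial H$ cut along the geodesic multicurve $m$.

There is $\varepsilon>0$ with the following property. A geodesic meeting a component $\gamma$ at an angle less than $\varepsilon$ follows $\gamma$ for two full turns, closely enough to cross the same curves of $\Delta$ in the same order and directions. So for each arc of $\gamma$ in $Q$, it contains an arc joining the same two circles.

Take $R$ from (P5) for this $\varepsilon$ and all components of $\Gamma$. If $x$ is as in the statement, then vertices adjacent in $G(\Gamma\cup m)$ are adjacent in $G(x\cup m)$. By Lemma 3.2(a), $x\cup m$ crosses every meridian of $H$. Curves of $\mathcal D$ do not cross $m$, so they cross $x$.

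For the last assertion, take $\Gamma$ to be a single curve $u$. A curve $x\in\mathcal D$ does not cross itself, so $d_u(x,y_u)\le R$. ∎

For $b=0$, the last assertion also follows from the bound on annular holes of Masur and Schleimer [MS].

### Proof of Proposition 3.1

Call a loop *null* if it is null-homotopic in $H$. We use the following observation.

(∗) If a one-holed torus $X\subset\Sigma$ contains a null nonseparating curve, then $\partial X$ is null.

Indeed, the image of $\pi_1(X)$ in $\pi_1(H)$ is then cyclic, and $\partial X$ is a commutator.

**Step 1.** *Some curve $\xi\ne\delta$ cuts off a subsurface $X\supset\delta$ such that no curve of $\mathcal D$ is isotopic into $X$.*

Suppose $g=0$, so that $b\ge3$. Enlarge the disk bounded by $\delta$ to include one endpoint of a third string, and let $X$ be the part of this disk in $\Sigma$. A curve in $X$ is homologous in $H$ to a nonempty signed sum of distinct $m_i$. Hence it is not null.

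Suppose $g\ge1$, and fix $p\in\delta$. The group $\pi_1(\Sigma,p)$ is generated by $\delta$ and the simple loops $\eta$ that meet $\delta$ once, transversely, at $p$. To see this, fix one such loop $\eta_0$ and cut $\Sigma$ along $\delta\cup\eta_0$. Base the resulting surface at a corner next to the start of $\eta_0$. Its fundamental group is generated by simple loops $\omega$, and these together with $\delta$ and $\eta_0$ generate $\pi_1(\Sigma,p)$. For each $\omega$, one of $\omega\eta_0$ and $\omega^{-1}\eta_0$ is homotopic to a loop of the required kind.

Now $\delta$ is nontrivial in $\pi_1(H)$. This group is free of rank at least $2$, so it has trivial center. Since $\pi_1(\Sigma)\to\pi_1(H)$ is onto, some such $\eta$ fails to commute with $\delta$ in $\pi_1(H)$. Let $X$ be a regular neighborhood of $\delta\cup\eta$. Its boundary $\xi$ represents $[\delta,\eta]$, so it is not null. By (∗), no other curve in $X$ is null.

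**Step 2.** *The surface $Z=\overline{\Sigma-X}$ has a pants decomposition with no null curve.*

The surface $Z$ is connected, $\chi(Z)<0$, and no component of $\partial Z$ is null. Take a pants decomposition of $Z$ with the fewest null curves, and suppose it has one. By connectedness, some pair of pants has both a null cuff $\mu$ and a non-null cuff $\nu$.

By (∗), $\mu$ does not occur twice as a cuff of this pair of pants. So the two pairs of pants adjacent to $\mu$ form a four-holed sphere. Choose standard peripheral generators $r,s,t$ of its fundamental group, with $r$ representing $\nu$ and $rs$ representing $\mu$. Then $st$ and $rt$ are represented by the other two interior curves of the lantern configuration.

If $rs$, $st$ and $rt$ were all null, then $r^2=1$ in $\pi_1(H)$. This forces $r=1$, which is false. So $\mu$ can be replaced by a non-null curve of the four-holed sphere, contradicting minimality.

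**Step 3.** Let $\Gamma$ consist of $\xi$ and the interior curves of this pants decomposition. A curve of $\Sigma$ that does not cross $\Gamma$ is a component of $\Gamma$ or is isotopic into $X$. Hence $\Gamma$ crosses every curve of $\mathcal D$.

All components of $\Gamma$ are curves of $Y_\delta$. Choose a curve $x_0$ of $Y_\delta$ crossing all of them, and let $T$ be the product of the Dehn twists about them. By (P2) and Lemma 3.3, for large $k$ the curve $T^kx_0\subset Y_\delta$ crosses every curve of $\mathcal D$. By Lemma 3.3 again, it is a blocker. ∎

## 4. The addition formula

Let $\delta$ be a pivot and $Y=Y_\delta$. Fix a boundary circle $\partial_0$ of $Y$. If $b=0$, it is one of the two copies of $\delta$. If $b\ge1$, take it to be a component of $\partial\Sigma$.

A *push* is a product of Dehn twists $T_aT_{a'}^{-1}$, where $a$ is a curve of $Y$ and the circles $a,a',\partial_0$ bound a pair of pants in $Y$. The circle $a'$ may be peripheral. Let $\mathcal N(\delta)$ be the group of mapping classes of $\Sigma$ generated by pushes. Its elements fix $\delta$.

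**Lemma 4.1.**

*(a) If $b=0$ and $\delta$ is a meridian of a handlebody $V$, then every element of $\mathcal N(\delta)$ extends over $V$. If $b\ge1$, then every element extends to a homeomorphism of $S$ that fixes $P$ pointwise and is isotopic to the identity when $P$ is ignored.*

*(b) For every curve $a$ of $Y$ there is a push $\tau_a$ that fixes $a$ and satisfies the hypothesis of (P2) with $\gamma=a$.*

*(c) Given curves $u,v$ of $Y$ and a number $R$, there is $\psi\in\mathcal N(\delta)$ such that every path in $\mathcal C(\Sigma)$ from $\psi u$ to $v$ that avoids the vertex $\delta$ has length greater than $R$.*

*Proof.* (a) Suppose $b=0$. Cap the pair of pants with a disk bounded by $\delta$ and push its interior into $V$. This gives a properly embedded annulus bounded by $a\cup a'$. A twist along this annulus extends $T_aT_{a'}^{-1}$. If $b\ge1$, then $a$ and $a'$ are isotopic in $S$.

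(b) Band $a$ to $\partial_0$ to obtain $a'$. If $a'$ were isotopic to $a$, then $Y$ would be a one-holed torus, whereas $\chi(Y)\le-2$.

(c) Regard the boundary circles of $Y$ as punctures. Pushes become the point-pushing maps of the puncture $\partial_0$ along simple loops. So $\mathcal N(\delta)$ maps onto the point-pushing subgroup of that puncture.

Filling in $\partial_0$ leaves a surface of negative Euler characteristic. By Kra's theorem [Kr], this subgroup therefore contains a pseudo-Anosov map of $Y$. Such a map has unbounded orbits in the curve graph of $Y$ [MM1]. (For a four-holed sphere this is the Farey graph.)

Subsurface projection to $Y$ is defined on every vertex of $\mathcal C(\Sigma)$ except $\delta$. It sends adjacent vertices to uniformly close sets [MM2, §2]. So a high power of a lift of this pseudo-Anosov map works. ∎

**Proposition 4.2.** *Let $\delta$ be a pivot. Let $A$ and $B$ be nonempty sets of curves with blockers $u$ and $v$ in $Y_\delta$, respectively. Then there is a sequence $\varphi_k\in\mathcal N(\delta)$ such that, for all large $k$,*
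$$d(\varphi_kA,B)=d(A,\delta)+d(\delta,B).$$
*Moreover, for large $k$ every curve of $\varphi_kA\cup B$ crosses $v$, and*
$$\inf\{d_v(x,y):x\in\varphi_kA,\ y\in B\}\longrightarrow\infty. \tag{1}$$

*Proof.* Put $n=d(A,\delta)+d(\delta,B)$. The curve $\delta$ crosses neither blocker, so $\delta\notin A\cup B$ and $n\ge2$. Every $\varphi\in\mathcal N(\delta)$ fixes $\delta$. Hence $d(\varphi A,\delta)=d(A,\delta)$ and $d(\varphi A,B)\le n$.

Choose $\psi$ by Lemma 4.1(c) with $R=n+1$. Set
$$\varphi_k=\tau_v^k\,\psi\,\tau_u^k,\qquad u_k=\varphi_k(u)=\tau_v^k\psi(u).$$
Since $\tau_v$ fixes both $v$ and $\delta$, we have:

(†) Every path from $u_k$ to $v$ that avoids $\delta$ has length greater than $n+1$.

In particular $u_k$ crosses $v$. Also, every curve of $\varphi_kA$ crosses $u_k$. Define
$$r_k=\inf_{x\in\varphi_kA}d_{u_k}(x,v)=\inf_{x'\in A}d_u\big(x',\tau_u^{-k}\psi^{-1}v\big),$$
$$s_k=\inf_{y\in B}d_v(y,u_k)=\inf_{y\in B}d_v\big(y,\tau_v^k\psi u\big).$$
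Because $u$ and $v$ are blockers, (P2) shows that $r_k\to\infty$ and $s_k\to\infty$.

Take $k$ with $r_k,s_k>B_0+n$, and let $x\in\varphi_kA$ and $y\in B$. By (P1), $x$ crosses $v$ and $y$ crosses $u_k$. By (P3), $d_v(x,u_k)\le B_0$ and $d_{u_k}(y,v)\le B_0$. Therefore
$$d_v(x,y)\ge s_k-B_0>n,\qquad d_{u_k}(x,y)\ge r_k-B_0>n. \tag{2}$$
The first inequality proves (1).

Suppose a path of length $\ell<n$ joins $x$ to $y$. It avoids $\delta$, because $d(x,\delta)+d(\delta,y)\ge n$. If all its vertices crossed $v$, then (P1) would give $d_v(x,y)\le\max\{\ell,1\}$, contrary to (2). So some vertex does not cross $v$. Likewise, some vertex does not cross $u_k$.

The subpath between these two vertices extends to a path from $u_k$ to $v$. This path has length at most $\ell+2\le n+1$ and avoids $\delta$, contradicting (†). Hence $d(\varphi_kA,B)\ge n$. ∎

## 5. Proof of Theorem A

In this section $b=0$.

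### 5.1. Constructing core links

**Proposition 5.1.** *Let $V$ be a handlebody of genus $g\ge2$ with boundary $S$. Let $B$ be either a single curve or the set of meridians of a handlebody bounded by $S$. Let $\delta\notin B$ be a nonseparating meridian of $V$. Then for all $1\le c\le g$ and $n\ge d(\delta,B)+1$, there are $c$-component core links $L_k\subset V$, $k\in\mathbb N$, with*
$$d(\mathcal D(V_{L_k}),B)=n.$$
*Moreover, some curve $v$ crosses every curve of $\mathcal D(V_{L_k})\cup B$ for all $k$, and*
$$\inf\{d_v(x,y):x\in\mathcal D(V_{L_k}),\ y\in B\}\to\infty.$$

*Proof.* The set $B$ has a blocker in $Y_\delta$, by Proposition 3.1 or because it is a single curve. Write $V$ as a boundary connected sum of solid tori with meridians $\delta=\delta_1,\delta_2,\dots,\delta_g$.

Apply Proposition 4.2 with $A=\{\delta_2\}$. By Lemma 4.1(a), the image $\delta'$ of $\delta_2$ is a nonseparating meridian of $V$, and $d(\delta',B)=d(\delta,B)+1$. By repeating this step, we may assume $n=d(\delta,B)+1$.

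Let $L$ consist of the cores of the first $c$ solid tori, and put $A=\mathcal D(V_{L})$. The curve cutting off the first solid torus belongs to $A$ and is disjoint from $\delta$.

Perform Dehn surgery on the first core so that the first summand becomes a solid torus whose meridian meets $\delta$ once. The result is a handlebody $U\supset V_{L}$ bounded by $S$. We have $A\subset\mathcal D(U)$ and $\delta\notin\mathcal D(U)$. Thus $d(A,\delta)=1$, and $A$ has a blocker in $Y_\delta$ by Proposition 3.1.

Take $\varphi_k$ from Proposition 4.2, discarding finitely many terms. Extend $\varphi_k$ to a homeomorphism $\Phi_k$ of $V$. Then $L_k=\Phi_k(L)$ is a core link with $\mathcal D(V_{L_k})=\varphi_kA$, and both assertions follow. ∎

### 5.2. The obstructions

Suppose $M\cong\#^g(S^1\times S^2)$. The surjections $\pi_1(V)\to\pi_1(M)$ and $\pi_1(W)\to\pi_1(M)$ are maps between free groups of rank $g$, so they are isomorphisms. By Dehn's lemma, $\mathcal D(V)=\mathcal D(W)$. Since $\emptyset\ne\mathcal D(V_L)\subset\mathcal D(V)$, every core link has distance $0$.

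From now on assume $M\not\cong\#^g(S^1\times S^2)$. Then *every cut system of $V$ contains a curve that is not a meridian of $W$*. Otherwise $M$ would be the double of $V$.

The inclusion $\mathcal D(V_L)\subset\mathcal D(V)$ gives $d(L)\ge d_0$.

Next let $g=2$, and suppose $x\in\mathcal D(V_L)$ and $y\in\mathcal D(W)$ are distinct and disjoint. There is a separating curve $\sigma$ crossing neither of them. If $x$ or $y$ is separating, take that curve. Otherwise $x\cup y$ does not separate $S$, and we take the boundary of a one-holed torus that contains $x$ and misses $y$.

Each of $x,y$ either equals $\sigma$ or is nonseparating in a one-holed torus bounded by $\sigma$. In the latter case $\sigma$ is a band sum of two copies of that curve. So $\sigma$ is a meridian of both $V_L$ and $W$, and $d(L)=0$. Thus $(g,n)=(2,1)$ does not occur.

### 5.3. The value $n=d_0$

Choose $x\in\mathcal D(V)$ with $d(x,\mathcal D(W))=d_0$. Cutting $V$ along a disk bounded by $x$ leaves one or two handlebodies of total genus at least $g-1$. So this disk misses some core link $L$ with $c$ components. Then $x\in\mathcal D(V_L)$ and $d(L)=d_0$.

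### 5.4. The values $n\ge\max\{2,d_0+1\}$

By Proposition 5.1, it suffices to find a nonseparating meridian $\delta$ of $V$ with
$$d(\delta,\mathcal D(W))=\max\{1,d_0\}.$$
Let $x$ be as in §5.3.

- If $d_0=0$, choose a cut system of $V$ that does not cross $x$. Let $\delta$ be a member that is not a meridian of $W$.
- If $d_0\ge1$ and $x$ is nonseparating, take $\delta=x$.
- If $d_0\ge1$ and $x$ is separating, take a geodesic $x,x_1,\dots,x_{d_0}$ to $\mathcal D(W)$. The curve $x_1$ lies on one side of $x$. Let $\delta$ be a nonseparating meridian of $V$ on the other side.

### 5.5. The value $n=1$

For part (1), only the case $d_0=0$, $g\ge3$, $n=1$ remains. We construct a core link whose splitting is weakly reducible and has minimal genus.

**Step 1: a decomposition.** The handlebodies $V$ and $W$ have a common meridian. Taking a band sum if necessary, they have a common separating meridian $\sigma$. So the splitting is a connected sum of splittings $M_i=V_i\cup W_i$ of genera $g_1\ge1$ and $g_2\ge2$.

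We may assume $M_2\not\cong\#^{g_2}(S^1\times S^2)$. Otherwise, by §5.2, $V$ and $W$ have a common nonseparating meridian. We then choose $\sigma$ instead to bound a one-holed torus containing it. This gives $M_1=S^1\times S^2$ and $g_2=g-1\ge2$, and the assumption on $M$ gives the claim.

Let $e\subset S$ be a nonseparating meridian of $W_1$. Cut $W$ along a disk bounded by $e$ to get a handlebody $W'$ of genus $g-1\ge2$. Put $S'=\partial W'$.

Call a pair $(\delta,\delta^*)$ of disjoint circles in $S-e$ *good* if:

- both are meridians of $V$;
- their union does not separate $S'$;
- $\delta$ is not a meridian of $W'$.

A good pair exists. Take two members of a cut system of $V_2$, the first of which is not a meridian of $W_2$. It is not a meridian of $W'$ either, because $\pi_1(W_2)$ is a free factor of $\pi_1(W')$.

**Step 2: moving $\delta$ away from $\mathcal D(W')$.** Given a good pair, apply Propositions 3.1 and 4.2 on $S'$, with pivot $\delta$, $A=\{\delta^*\}$ and $B=\mathcal D(W')$. We get a product $\varphi$ of pushes and their inverses such that
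$$d_{S'}(\varphi\delta^*,\mathcal D(W'))=d_{S'}(\delta,\mathcal D(W'))+1.$$

The pair of pants defining each push is a regular neighborhood of the union of $\partial_0$ and a graph. So it can be chosen to miss the two disks of $S'$ left by the cut. It then lies in $S-e$.

The same product of Dehn twists now defines a homeomorphism $\tilde\varphi$ of $S$. It fixes $e$ and $\delta$, induces $\varphi$ on $S'$, and extends over $V$ by Lemma 4.1(a). Hence $(\tilde\varphi\delta^*,\delta)$ is a good pair.

Iterating, we obtain a meridian $\delta$ of $V$, disjoint from $e$, such that $\delta\cup e$ does not separate $S$ and
$$d_{S'}(\delta,\mathcal D(W'))\ge2g. \tag{3}$$

**Step 3: the link.** Cut $V$ along a disk bounded by $\delta$ to get a handlebody $V'$ of genus $g-1$. Then $e$ is a nonseparating curve of $S''=\partial V'$. Apply Proposition 5.1 to $V'$ with $B=\{e\}$, starting from any nonseparating meridian other than $e$. Since $c\le g-1$, we get a $c$-component core link $L\subset V'$ with
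$$d_{S''}(\mathcal D(V'_L),e)\ge2g. \tag{4}$$
It is also a core link of $V$, and $\delta\in\mathcal D(V_L)$. Since $\delta$ misses $e$, we have $d(L)\le1$.

**Step 4: minimal genus.** Compress $S$ along both $\delta$ and $e$. The result is a connected surface $F$ of genus $g-2\ge1$. It cuts $E(L)$ into
$$N_1=W'\cup(\text{2-handle along }\delta),\qquad N_2=V'_L\cup(\text{2-handle along }e).$$

Parallel copies of $S'$ and $S''$ are Heegaard surfaces of genus $g-1$ for $N_1$ and $N_2$. In each case, one side is a collar with a single 2-handle attached. No meridian of such a compression body crosses the attaching curve [BV, Proposition 2.5]. By (3) and (4), both splittings therefore have distance at least $2g-1=2(g-1)+1$.

By (H2), $g(N_i)=g-1$. In particular neither $N_i$ is $F\times I$, which has a splitting of genus $g-2$. By (H1), $F$ is essential and $E(L)$ is irreducible. Now (H3) gives
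$$g(E(L))=2(g-1)-(g-2)=g.$$
So $V_L\cup_SW$ is not stabilized, and by (H4) it is not reducible. Hence $d(L)=1$. This completes part (1).

### 5.6. Infinitely many examples

For a splitting $C\cup_SC'$, define
$$\rho(C,C')=\sup_\gamma\ \inf\{d_\gamma(x,y):x\in\mathcal D(C),\ y\in\mathcal D(C')\}.$$
Here $\gamma$ ranges over the curves that cross all meridians of both sides, and $\rho=0$ if there are none. This is a homeomorphism invariant of the splitting. It is finite, by (P4) applied to any one pair $x,y$.

Let $n\ge\max\{2,d_0+1\}$. The links $L_k$ given by §5.4 and Proposition 5.1 satisfy $d(L_k)=n$ and $\rho(V_{L_k},W)\to\infty$. This proves part (2).

If also $n\ge3$, then the exterior of every core link of distance $n$ is simple by (H1). It is hyperbolic by Thurston's theorem for Haken manifolds. By (H5), each exterior carries only finitely many splittings of genus $g$. So part (2) implies that infinitely many exteriors occur. This proves part (3). ∎

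## 6. Proof of Theorem B

Now $b\ge1$. A link in *$b$-bridge position* is a union $\alpha\cup\beta$ of trivial tangles $\alpha\subset V$ and $\beta\subset W$ with endpoints $P$. The distance of the bridge splitting is $d(\mathcal D(V,\alpha),\mathcal D(W,\beta))$, measured in $\mathcal C(\Sigma)$.

A tangle determines a pairing of the points of $P$. Call a pivot *compatible* with a pairing if $g\ge1$, or if $g=0$ and the two points it encloses are not paired.

**Lemma 6.1.** *Let $U$ be a handlebody bounded by $S$, and let $\delta$ be a pivot compatible with a pairing $\pi$. Then some trivial tangle $\alpha\subset U$ with pairing $\pi$ satisfies $d(\delta,\mathcal D(U,\alpha))=1$.*

*Proof.* We choose disjoint arcs in $S$ realizing $\pi$ and push them slightly into $U$. The boundary of a regular neighborhood in $S$ of any one of these arcs lies in $\mathcal D(U,\alpha)$.

Suppose $g=0$. Since $b\ge3$, some pair lies outside the disk enclosed by $\delta$. Choose its arc to miss $\delta$. In the tangle exterior, $\delta$ is homologous to $\pm m_i\pm m_j$ with $i\ne j$. So $\delta\notin\mathcal D(U,\alpha)$.

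Suppose $g\ge1$ and $\delta$ bounds no disk in $U$. Then it suffices to choose all the arcs in the connected surface $S-\delta$.

Finally, suppose $g\ge1$ and $\delta$ bounds a disk in $U$. Let $\delta'$ cobound with $\delta$ an annulus in $S$ containing exactly one point of $P$. Choose all the arcs in $S-\delta'$. Then $\delta'\in\mathcal D(U,\alpha)$, while $\delta$ is homologous to some $\pm m_i\ne0$. ∎

Fix a pairing $\pi$ and a compatible pivot $\delta_1$. By Lemma 6.1, there is a trivial tangle $\beta\subset W$ with pairing $\pi$ such that $B=\mathcal D(W,\beta)$ satisfies $d(\delta_1,B)=1$.

We claim that for every $j\ge1$ there is a pivot $\delta_j$, compatible with $\pi$, with $d(\delta_j,B)=j$. Given $\delta_j$, choose a compatible pivot $\delta'$ adjacent to it. If $g\ge1$, push $\delta_j$ across one point of $P$. If $g=0$, enclose two unpaired points among the $2b-2\ge4$ points outside $\delta_j$.

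By Proposition 3.1, $B$ has a blocker in $Y_{\delta_j}$. Proposition 4.2 with $A=\{\delta'\}$ gives $\varphi$ with $d(\varphi\delta',B)=j+1$. Since $\varphi$ fixes $P$ pointwise, $\delta_{j+1}=\varphi\delta'$ is a compatible pivot. This proves the claim.

Put $\delta=\delta_{n-1}$. Choose a second pairing $\pi'$ such that $\pi\cup\pi'$ forms exactly $c$ cycles. We may assume that $\delta$ is compatible with $\pi'$. Indeed, suppose $g=0$ and $\pi'$ pairs the two points $p,q$ enclosed by $\delta$. Conjugate $\pi'$ by the transposition exchanging $p$ with its $\pi$-partner. This preserves the number of cycles, and $p,q$ are no longer paired.

By Lemma 6.1, there is a trivial tangle $\alpha\subset V$ with pairing $\pi'$ such that $A=\mathcal D(V,\alpha)$ satisfies $d(A,\delta)=1$. By Proposition 3.1, both $A$ and $B$ have blockers in $Y_\delta$. Proposition 4.2 gives $\varphi\in\mathcal N(\delta)$ with
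$$d(\varphi A,B)=1+(n-1)=n.$$

By Lemma 4.1(a), $\varphi$ extends to a homeomorphism $\Phi$ of $V$ that is supported in a collar of $S$ and fixes $P$ pointwise. So $\Phi(\alpha)$ is a trivial tangle with pairing $\pi'$ and disk set $\varphi A$. The link $\Phi(\alpha)\cup\beta\subset M$ has $c$ components, and its bridge splitting has distance exactly $n$. ∎

## References

- [Be] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).
- [BV] I. Biringer and N. Vlamis, *Automorphisms of the compression body graph*, J. London Math. Soc. 95 (2017).
- [CG] A. Casson and C. Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987).
- [CR] M. Moore Campisi and M. Rathbun, *High distance knots in closed 3-manifolds*, arXiv:0911.3675.
- [Ha] K. Hartshorn, *Heegaard splittings of Haken manifolds have bounded distance*, Pacific J. Math. 204 (2002).
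- [He] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001).
- [IJK1] A. Ido, Y. Jang and T. Kobayashi, *Heegaard splittings of distance exactly n*, arXiv:1210.7627.
- [IJK2] A. Ido, Y. Jang and T. Kobayashi, *Bridge splittings of links with distance exactly n*, Topology Appl. 196 (2015).
- [IJK3] A. Ido, Y. Jang and T. Kobayashi, *On keen bridge splittings of links*, arXiv:2401.09662.
- [IS] K. Ichihara and T. Saito, *Knots with arbitrarily high distance bridge decompositions*, arXiv:1209.0097.
- [J] X. Jin, *Heegaard distance of the link complements in $S^3$*, arXiv:2009.07041.
- [Kr] I. Kra, *On the Nielsen–Thurston–Bers type of some self-maps of Riemann surfaces*, Acta Math. 146 (1981).
- [La] M. Lackenby, *An algorithm to determine the Heegaard genus of simple 3-manifolds*, Algebr. Geom. Topol. 8 (2008); arXiv:0709.0376.
- [MM1] H. Masur and Y. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999).
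- [MM2] H. Masur and Y. Minsky, *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000).
- [MMS] Y. Minsky, Y. Moriah and S. Schleimer, *High distance knots*, Algebr. Geom. Topol. 7 (2007).
- [MS] H. Masur and S. Schleimer, *The geometry of the disk complex*, J. Amer. Math. Soc. 26 (2013).
- [QZG] R. Qiu, Y. Zou and Q. Guo, *The Heegaard distances cover all non-negative integers*, arXiv:1302.5188.
- [Sc] M. Scharlemann, *Proximity in the curve complex: boundary reduction and bicompressible surfaces*, Pacific J. Math. 228 (2006).
- [ST] M. Scharlemann and M. Tomova, *Alternate Heegaard genus bounds distance*, Geom. Topol. 10 (2006).
- [St] J. Stallings, *Whitehead graphs on handlebodies*, in *Geometric Group Theory Down Under*, de Gruyter, 1999.
- [Wa] F. Waldhausen, *Heegaard-Zerlegungen der 3-Sphäre*, Topology 7 (1968).
- [YL] G. Yang and F. Lei, *On amalgamations of Heegaard splittings with high distance*, Proc. Amer. Math. Soc. 137 (2009), 723–731.
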